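\documentclass[10pt]{iopart}
\usepackage{iopams}

\begin{document}
\title[]{Actuation without gain noise for the LTP and LISA proof-masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gain fluctuations of the electrostatic actuation set the projected
low-frequency sensitivity of the LISA Technology Package (LTP). In
flight, actuation noise came mostly from the control torques, which
the free-flight mode leaves in place and which LISA also needs. We
show that a proof-mass polarized with an audio-frequency voltage can
be given any torque while the force along the sensitive axis is
insensitive, at first order, to the gain of every amplifier. We then
derive the exact minimum of the gain noise over all carrier
waveforms. It depends only on the net force along the sensitive
axis, and it vanishes in free flight and in LISA. For continuous
suspension under flight conditions, the coupling to independent
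amplifier noise is eleven times below that of the flown scheme.
These results are analytical and have not been tested on hardware.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The proof-masses of LISA can mark a Transverse--Traceless coordinate
frame only if no stray force acts along the line that joins them. A
differential acceleration with Power Spectral Density (PSD)
$S_{\Delta g}$ imitates a gravitational wave with $S_h^{1/2}\approx
2S_{\Delta g}^{1/2}/(\omega^2L)$, where $L$ is the arm length. The
LTP was designed to measure $S_{\Delta g}$ with two proof-masses in
one spacecraft \cite{anza}.

Such an instrument must apply a differential force per unit mass $g$
along the sensitive axis {\bf x}, to balance the static field. The
force is quadratic in voltage, so a relative voltage fluctuation
$\alpha$ adds a noise
\begin{equation}\label{eq:old}
S_{\Delta g}^{1/2}=2|g|\,S_\alpha^{1/2}.
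\end{equation}
This term dominates the sensitivity projected by Anza \etal
\cite{anza} at low frequency. It gives $18\,{\rm fm\,s^{-2}}/
\sqrt{\rm Hz}$ at 0.1 mHz, between four and five times the LISA
requirement adopted there.

Later work changed this picture in three ways. First, the amplifiers
of different electrodes were found to fluctuate largely
independently \cite{anto}. The electrodes that act along {\bf x}
also control the rotation $\phi$ about {\bf z}, so a pure torque
produces force noise, which \eref{eq:old} omits. Second, $|g|$ in
flight stayed within $25\,{\rm pm\,s^{-2}}$, far below its design
value. This helped LISA Pathfinder reach $1.74\,{\rm
fm\,s^{-2}}/\sqrt{\rm Hz}$ above 2 mHz \cite{prl18,depth}, and it
left the torque as the main source of gain noise. Third, the
free-flight mode \cite{gryn} was flown, with the force along {\bf x}
confined to short kicks. As the torque stayed on, this lowered the
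actuation noise by only about 20\% at 0.1 mHz \cite{free}. The most
complete study of the actuators \cite{nano} identifies the torque
term as a potentially important noise for LISA, and limits it by
keeping static torques and actuation authorities small.

The flown waveforms are balanced so as to induce no potential on the
proof-mass \cite{weber03,nano}. We drop this condition and obtain
three results.
\begin{itemize}
\item A single carrier can produce a torque about {\bf z} with no
first-order gain noise along {\bf x}. In the usual lumped
electrostatic model this is impossible without polarizing the
proof-mass, and our carrier uses the least polarization that works.
\item For the full capacitance matrix of the sensor, under explicit
non-degeneracy conditions, the sensitivities to the individual gains
can be chosen freely apart from their sum. This remains true for
small asymmetries of any kind.
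\item As a consequence, the smallest gain noise of a continuous
suspension is exactly
\begin{equation}\label{eq:main}
S_{\Delta g}^{\rm min}=\frac{4g^2}{{\bf 1}^T\Sigma^{-1}{\bf 1}},
\end{equation}
whatever the torques and transverse forces. Here $\Sigma$ is the
real part of the cross-spectral matrix of the amplifier gains, and
${\bf 1}$ is the vector of ones.
\end{itemize}

Some of the ingredients are familiar. Driving a conductor at the
potential of its neighbour is the guard technique of electrometry.
Wire-biased proof-masses are standard in space accelerometers
\cite{joss}, where the bias makes the force linear in the electrode
voltage. Weber \etal \cite{weber04} polarize a floating proof-mass
through its side electrodes in order to measure stray potentials. To
our knowledge, the use of polarization to cancel gain noise and the
attainability of \eref{eq:main} are new.

\section{The LTP experiment with polarized proof-masses}

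\subsection{The instrument and its electrostatic model}
\label{sec:model}

Each proof-mass, of mass $m$ and moment of inertia $I$, faces twelve
actuation electrodes \cite{nano}. We label them by signs.
Electrode ${\rm X}(s_x,s_y)$ lies on the face $s_x$ normal to {\bf
x}, on the side $s_y$ along {\bf y}. In the same way we define ${\rm
Y}(t_y,t_z)$ and ${\rm Z}(r_z,r_x)$. The X electrodes $(+,+)$,
$(+,-)$, $(-,-)$ and $(-,+)$ are also numbered 1 to 4.

Let $V(t)$ be the vector of electrode voltages, a sum of audio
carriers, and let $C_j$ be the capacitance between electrode $j$ and
the proof-mass. The proof-mass floats, so at the carrier frequencies
its potential is $U=\sum_jC_jV_j/C_T$, with $C_T$ its total
capacitance. Eliminating $U$ gives the effective capacitance matrix
\begin{equation}
\Gamma_{ij}=\Gamma^0_{ij}-C_iC_j/C_T ,
\end{equation}
where $\Gamma^0$ is the matrix for a grounded proof-mass. The force
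or torque along each coordinate $q=x,y,z,\theta,\eta,\phi$ is
\begin{equation}\label{eq:force}
F_q=\frac12{\rm tr}(M^qG),\qquad
M^q=\frac{\partial\Gamma}{\partial q},\qquad
G=\langle VV^T\rangle .
\end{equation}
The angles $\theta,\eta,\phi$ are rotations about {\bf x}, {\bf y},
{\bf z}, and brackets denote the average over the carriers. Products
of a carrier with static charge, patch potentials or the 100 kHz
sensing bias average to zero. Carriers at different frequencies add
in $G$. We write $K=M^x$.

As in \cite{nano}, amplifier $j$ delivers $(1+\alpha_j)V_j$, where
$\alpha_j$ fluctuates slowly. To first order
\begin{equation}\label{eq:sens}
\frac{\delta F_x}{m}=\sum_ja_j\alpha_j,\qquad
ma_j=\langle V_j(KV)_j\rangle=(KG)_{jj}.
\end{equation}
By gain noise we mean this first-order term. Summing over $j$ gives
Euler's identity,
\begin{equation}\label{eq:euler}
\sum_ja_j=2F_x/m ,
\end{equation}
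which yields \eref{eq:old} when all gains fluctuate together.

The nominal sensor, with the proof-mass centred, has three mirror
planes. Each mirror permutes the electrodes and reverses the sign of
$M^q$ if it reverses $q$. A rotation is reversed by the two mirrors
that contain its axis. This fixes the diagonal elements
\begin{eqnarray}
K_{\rm XX}=s_xk,\qquad M^\phi_{\rm XX}=s_xs_yk\ell,\qquad
M^z_{\rm XX}=M^\theta_{\rm XX}=M^\eta_{\rm XX}=0,\nonumber\\
M^y_{\rm YY}=t_yw_y,\qquad M^z_{\rm YY}=t_zw_z,\qquad
M^\theta_{\rm YY}=t_yt_zw_\theta,\label{eq:diag}\\
K_{\rm YY}=M^\eta_{\rm YY}=M^\phi_{\rm YY}=0,\nonumber
\end{eqnarray}
and the mixed elements
\begin{eqnarray}
\fl K_{\rm XY}=s_xk_\epsilon,\qquad
M^\phi_{\rm XY}=s_xs_yf_\epsilon,\qquad\epsilon=s_yt_y,
\label{eq:xy}\\
\fl K_{\rm XZ}=s_xh_\epsilon,\qquad M^z_{\rm XZ}=r_zz_\epsilon,
\qquad M^\eta_{\rm XZ}=r_zr_xe_\epsilon,\qquad\epsilon=s_xr_x.
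\label{eq:xz}
\end{eqnarray}
The sign $\epsilon$ distinguishes near from far pairs of electrodes.
The elements $M^z_{\rm XY}$ and $M^\eta_{\rm XY}$ are odd in $t_z$.
These relations include all fringing fields. We put
$\ell'=(f_+/k_++f_-/k_-)/2$, and we call the sensor {\it regular} if
none of
\begin{equation}\label{eq:reg}
\fl k,\quad w_y,\quad w_\theta,\quad k_\pm,\quad h_\pm,\quad
\ell-2\ell',\quad \frac{z_+}{h_+}+\frac{z_-}{h_-},\quad
\frac{e_+}{h_+}+\frac{e_-}{h_-}
\end{equation}
is zero.

For explicit values we use the {\it lumped model}. It neglects
direct capacitances between electrodes, and lets each capacitance
vary only with the two coordinates that its electrode senses. For an
X electrode, $\partial C_j/\partial x=s_xc'$ and $\partial
\Gamma^0_{jj}/\partial x=s_xc$; the two constants differ because of
the capacitance to the housing. Derivatives with respect to $\phi$
are $s_y\ell$ times these, with $\ell>0$ the lever arm. In this
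model
\begin{equation}\label{eq:lump}
M^q_{ij}=\delta_{ij}\frac{\partial\Gamma^0_{jj}}{\partial q}
-\frac{1}{C_T}\left(C_i\frac{\partial C_j}{\partial q}
+C_j\frac{\partial C_i}{\partial q}\right).
\end{equation}
The coefficients in \eref{eq:xy} and \eref{eq:xz} are then non-zero
and independent of $\epsilon$, and $\ell'=\ell$. The numbers $k$,
$w_y$ and $w_\theta$ are the ordinary actuation constants of single
electrodes. The lumped sensor is therefore regular.

For the LTP, $m=1.928$ kg \cite{depth}, $C_T=34.2$ pF and
$c'=291\,{\rm pF/m}$ \cite{charge}. The gap along {\bf x} is $d=4$
mm, so $C_X\approx c'd=1.16$ pF. The forces and voltages quoted in
\cite{nano} imply $c\approx219\,{\rm pF/m}$. We also use
\begin{equation}
\beta=\frac{4c'C_X}{cC_T}\approx0.18,\qquad
R=\frac{I}{m\ell}\approx32\,{\rm mm},
\end{equation}
and write $\gamma=F_\phi/I$ for the applied angular acceleration.

\subsection{Torque without gain noise}
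\label{sec:torque}

The idea is to pull with grounded electrodes. If the proof-mass is
polarized, both of its {\bf x} faces are attracted by the housing,
and the two attractions balance whatever the value of $U$. Driving a
diagonal pair of X electrodes at about the proof-mass potential
switches off the attraction in front of them, which leaves a torque.
These electrodes sit at the vertex of their force--voltage parabola,
so their gains drop out too.

To make this exact, take a set P of electrodes, other than X, that
is mapped onto itself by the three mirrors. Examples are the four Y
electrodes, or the injection electrodes that carry the sensing bias.
Suppose first that one amplifier drives all of P, so that P counts
as one electrode. For a scalar carrier $v(t)$, apply
\begin{equation}\label{eq:pattern}
V_1=V_3=v,\qquad V_2=V_4=0,\qquad V_P=-\frac{k}{K_{1P}}\,v .
\end{equation}
A half turn about {\bf z} exchanges 1 with 3, fixes P and reverses
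$K$. Hence $K_{13}=K_{PP}=0$, $K_{33}=-K_{11}=-k$ and
$K_{3P}=-K_{1P}$. Inserting the gains in \eref{eq:force} gives,
with no expansion in $\alpha$,
\begin{equation}\label{eq:null}
F_x=\frac{k}{2}\langle v^2\rangle
\left(|\alpha_1-\alpha_P|^2-|\alpha_3-\alpha_P|^2\right).
\end{equation}
{\it There is no first-order term in any gain.} The $\alpha$'s may
be taken complex, so the same is true of phase fluctuations.

The pattern is invariant under the half turn and under the mirror
normal to {\bf z}, so it gives no $F_y$, $F_z$, $F_\theta$ or
$F_\eta$. Its mirror image, which drives 2 and 4, gives the opposite
torque and the same stiffness along {\bf x}. Running the two at
different frequencies, with a fixed sum of squared amplitudes, thus
keeps that stiffness constant, as in the flown scheme.

If P consists of the four Y electrodes with their own amplifiers,
\eref{eq:xy} adds to \eref{eq:null} the first-order term
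$-k\xi\langle v^2\rangle(\alpha_+-\alpha_-)$. Here $\alpha_\pm$ is
the mean gain error on the face $t_y=\pm$, and
$\xi=(k_+-k_-)/(k_++k_-)$. The coupling through the proof-mass is
the same for near and far electrodes. Thus $\xi$ comes only from the
direct X--Y capacitance across the edge of the housing, and it is
zero in the lumped model. \Sref{sec:limit} removes this term in
general.

We now show, in the lumped model, that polarization is necessary.
Write any set of X voltages as
$V_j=v_0+s_xv_x+s_yv_y+s_xs_yv_{xy}$, and put $u=(c'/c)U$. From
\eref{eq:lump},
\begin{equation}\label{eq:KV}
(KV)_j=cs_x(V_j-u)-c\beta v_x,\qquad
(KV)_i=-c\beta\frac{C_i}{C_X}v_x ,
\end{equation}
for an X electrode $j$ and for any other electrode $i$. Summing over
the X electrodes, we define
\begin{eqnarray}
\fl A=\frac{m}{4c}\sum_js_xa_j
=\langle v_0^2-uv_0+v_{xy}^2+(1-\beta)v_x^2+v_y^2\rangle,
\nonumber\\
\fl B=\frac{m}{4c}\sum_js_ya_j
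=\langle2v_0v_{xy}-uv_{xy}+(2-\beta)v_xv_y\rangle,\label{eq:ABn}\\
\fl n=\frac{F_\phi}{2c\ell}=\frac{mR\gamma}{2c}
=\langle2v_0v_{xy}-2uv_{xy}+2v_xv_y\rangle.\nonumber
\end{eqnarray}
For the pattern \eref{eq:pattern} we have $v_0=v_{xy}=v/2$,
$v_x=v_y=0$ and $u=v$. By \eref{eq:KV} all the $a_j$ vanish, however
the polarization is shared among the amplifiers. The torque is
non-zero:
\begin{equation}\label{eq:N}
mR\gamma=-c\langle v^2\rangle .
\end{equation}

Suppose instead that $U=0$, as in flight, or that only the X
electrodes are driven, so that $u=\beta v_0$. In either case
\eref{eq:ABn} gives
\[
A\ge2\sqrt{1-\beta}\,\langle|v_0v_{xy}|+|v_xv_y|\rangle
\ge\sqrt{1-\beta}\,|n| .
\]
The Cauchy--Schwarz inequality gives $A\le m\|a\|/2c$, with
$\|a\|^2=\sum a_j^2$. {\it Every such scheme therefore has}
\begin{equation}\label{eq:nogo}
\|a\|\ge\sqrt{1-\beta}\,R|\gamma|\approx0.9\,R|\gamma| .
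\end{equation}

For arbitrary $u$, we use the identity
\[
\fl A\pm(B-n)+\frac{\langle u^2\rangle}{2}=\left\langle
\left(v_0-\frac u2\right)^2+\left(v_{xy}\pm\frac u2\right)^2
+(1-\beta)v_x^2\mp\beta v_xv_y+v_y^2\right\rangle .
\]
The right-hand side is non-negative because $\beta^2\le4(1-\beta)$.
Moreover $A\pm B\le m\|a\|/(\sqrt2\,c)$, again by Cauchy--Schwarz.
Choosing the sign to be that of $n$, we find
\begin{equation}\label{eq:trade}
\sqrt2\,\|a\|\ge R|\gamma|-\frac{c}{m}\langle u^2\rangle .
\end{equation}
A null thus requires $c\langle u^2\rangle\ge mR|\gamma|$. By
\eref{eq:N}, {\it the pattern \eref{eq:pattern} reaches it with the
smallest possible mean-square proof-mass potential.}

\subsection{Experiment performance: the exact limit for the LTP and
for LISA}
\label{sec:limit}

We now leave the lumped model and treat all six coordinates
together. The result is the following.

{\it Consider a regular sensor, or any sensor whose matrices $M^q$
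are close enough to those of a regular one. Choose any values of the
six $F_q$, and any twelve numbers $a_j$ that satisfy
\eref{eq:euler}. Then there are voltages, made of at most five
carriers, that produce these forces and these sensitivities.}

No limit on voltage amplitude is imposed here. The proof has three
steps.

{\it Reduction to a matrix inequality.} Every positive semidefinite
matrix $G$ of rank $r$ can be realized with $r$ carriers: write
$G=\sum_\nu b_\nu b_\nu^T$ and take $V=\sqrt2\sum_\nu
b_\nu\cos\omega_\nu t$ with distinct frequencies. The linear map
\begin{equation}
{\cal L}(G)=(ma_1,\ldots,ma_{12},F_y,F_z,F_\theta,F_\eta,F_\phi)
\end{equation}
sends these matrices onto a convex cone in $\mathbb{R}^{17}$, and
$F_x$ follows from \eref{eq:euler}. We must show that the cone is
the whole space. If it is not, some non-zero linear form, with
coefficients $(\lambda_j,\mu_q)$, is non-negative on it. This form
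equals ${\rm tr}(HG)/2$, where
\begin{equation}\label{eq:H}
H_{ij}=(\lambda_i+\lambda_j)K_{ij}+\sum_{q\ne x}\mu_qM^q_{ij}.
\end{equation}
Hence $H$ is positive semidefinite. This kind of alternative is
known from the theory of diagonal Lyapunov stability \cite{bbp}. It
remains to show that it forces $\lambda=\mu=0$.

{\it Solution of the inequality.} A positive semidefinite matrix has
non-negative diagonal elements, and a zero on the diagonal makes the
whole row vanish. By \eref{eq:diag}, the four Y elements on the
diagonal are
\[
H_{\rm YY}=\mu_yw_yt_y+\mu_zw_zt_z+\mu_\theta w_\theta t_yt_z .
\]
They add up to zero, so each is zero. The sign patterns $t_y$, $t_z$
and $t_yt_z$ are independent, so $\mu_y=\mu_\theta=0$. All the Y
rows of $H$ vanish.

Next divide the equation $H_{\rm XY}=0$ by $K_{\rm XY}$, and average
it over the four Y electrodes. The terms in $\mu_z$ and $\mu_\eta$
are odd in $t_z$ and drop out. With $\bar\lambda$ the mean of the
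four $\lambda_{\rm Y}$, this leaves
\begin{equation}\label{eq:lamX}
\lambda_{\rm X}=-\bar\lambda-\mu_\phi s_y\ell' .
\end{equation}
The X elements on the diagonal are then
\[
H_{\rm XX}=s_xk\left[-2\bar\lambda+\mu_\phi s_y(\ell-2\ell')\right].
\]
These also add up to zero, so each is zero. As $k\neq0$ and
$\ell\ne2\ell'$, we get $\bar\lambda=\mu_\phi=0$. Then $\lambda_{\rm
X}=0$ by \eref{eq:lamX}, and all the X rows vanish.

Finally divide $H_{\rm XZ}=0$ by $K_{\rm XZ}$. Using \eref{eq:xz}
with $s_x=\epsilon r_x$,
\begin{equation}\label{eq:lamZ}
\lambda_{\rm Z}+\epsilon\left(\mu_zr_zr_x
\frac{z_\epsilon}{h_\epsilon}
+\mu_\eta r_z\frac{e_\epsilon}{h_\epsilon}\right)=0 .
\end{equation}
The difference of the two cases $\epsilon=\pm$ reads
\[
\mu_zr_x\left(\frac{z_+}{h_+}+\frac{z_-}{h_-}\right)
+\mu_\eta\left(\frac{e_+}{h_+}+\frac{e_-}{h_-}\right)=0 .
\]
This holds for both signs of $r_x$, so $\mu_z=\mu_\eta=0$ by
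\eref{eq:reg}. Now \eref{eq:lamZ} gives $\lambda_{\rm Z}=0$, and
$H_{\rm XY}=0$ gives $\lambda_{\rm Y}=0$. For a regular sensor the
cone is therefore all of $\mathbb{R}^{17}$.

{\it Asymmetries and number of carriers.} Suppose that the
conclusion failed for a sequence of sensors converging to a regular
one. Each would have a vector $(\lambda,\mu)$ of unit length with
$H$ positive semidefinite. A subsequence would converge to such a
vector for the regular sensor, which we have just excluded. The
conclusion therefore holds in a neighbourhood of every regular
sensor, with no symmetry assumed.

To count carriers we use the rank reduction of \cite{barv,pataki}.
Write a solution as $G=WW^T$, where $W$ has $r$ independent columns.
If $r\ge6$, the symmetric $r\times r$ matrices form a space of
dimension at least $21>17$. Some non-zero symmetric $E$ then has
${\cal L}(WEW^T)=0$, and we can choose its sign and scale so that
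its largest eigenvalue is one. The matrix $G-WEW^T$ is a solution of
lower rank. Repeating this gives $r\le5$ and completes the proof.

For the LTP we collect the 24 sensitivities of the two sensors in
one vector $a$, with a minus sign for proof-mass 1. Force may be
applied to both proof-masses, as the spacecraft follows their common
motion. The only constraint on $a$ is then ${\bf 1}^Ta=2g$. The gain
noise is $a^T\Sigma a$, and for positive definite $\Sigma$
\begin{equation}
4g^2=({\bf 1}^Ta)^2\le(a^T\Sigma a)({\bf 1}^T\Sigma^{-1}{\bf 1}),
\end{equation}
with equality for $a\propto\Sigma^{-1}{\bf 1}$. We have shown that
this $a$ can be realized, which proves \eref{eq:main} at any chosen
frequency.

LISA differs from the LTP in that no force is applied along {\bf x}.
The same is true of the LTP between the kicks of the free-flight
mode. In both cases one can take $a=0$. {\it The gain noise then
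vanishes at all frequencies, whatever the spectra and correlations
of the gains.} For LISA this needs no interruption of the control
and no gaps in the data.

\subsection{Experiment performance: sensitivity}
\label{sec:sens}

The noise model of \cite{nano} has three kinds of gain fluctuation.
One is common to all amplifiers, one is common to the four
amplifiers on a board, and one is independent for each amplifier. We
call their PSDs $S_c$, $S_b$ and $S_e$. The flight tests concerned
the X amplifiers, and we assume that the Y and Z boards behave in
the same way. With six boards, $\Sigma{\bf 1}=(24S_c+4S_b+S_e){\bf
1}$, and \eref{eq:main} becomes
\begin{equation}\label{eq:opt}
S_{\Delta g}^{\rm min}=4g^2\left(S_c+\frac{S_b}{6}
+\frac{S_e}{24}\right).
\end{equation}
The optimum has all the $a_j$ equal, so one set of voltages attains
it at every frequency.

In the lumped model these voltages are explicit. On one carrier
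$v_0(t)$, apply
\begin{equation}\label{eq:fcarrier}
V_{\rm X}=(1-\sqrt3\,s_x)v_0,\qquad
V_i=\frac{2(1-\beta)C_X}{\beta C_i}\,v_0
\end{equation}
to the X electrodes and to the eight Y and Z electrodes $i$. Then
$u=(4-3\beta)v_0$, and \eref{eq:KV} gives the same value
$ma_j=2\sqrt3\,c(1-\beta)\langle v_0^2\rangle$ for all twelve
amplifiers. By symmetry the only force is $F_x$, and the mirror
pattern reverses it. Each proof-mass receives half of the
differential force in this way, and its torque from
\eref{eq:pattern}. The other four coordinates keep their usual
carriers, which do not contribute to $a$ in this model.

For comparison, consider the flown scheme with force and torque
authorities $g_0$ and $\gamma_0$ and applied force $g_c$. The
coefficients of \cite{nano} give, for each proof-mass,
\begin{equation}\label{eq:flown}
\|a\|^2=(g_0+R\gamma_0)^2+g_c^2+R^2\gamma^2 .
\end{equation}
In the low-noise flight configuration, proof-masses 1 and 2 had
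$\gamma_0=2.2$ and $1.5\,{\rm nrad\,s^{-2}}$, and $|\gamma|=1.1$ and
$0.2\,{\rm nrad\,s^{-2}}$. Force was applied only to proof-mass 2,
with $g_0=26\,{\rm pm\,s^{-2}}$ \cite{nano,free}.
\Tref{tab:noise} compares the schemes at $|g|=25\,{\rm
pm\,s^{-2}}$, the largest value met in flight. For smaller $|g|$ our
noise falls in proportion, while the flown noise hardly changes.

\begin{table}[t]
\caption{\label{tab:noise}Gain noise along {\bf x}. The first two
columns are the coefficients of $S_e^{1/2}$ and $S_b^{1/2}$, in
${\rm pm\,s^{-2}}$. The last is an illustrative total at 0.1 mHz, in
${\rm fm\,s^{-2}}/\sqrt{\rm Hz}$. It uses $S_e^{1/2}=25\,{\rm
ppm}/\sqrt{\rm Hz}$, scaled from the upper ground-test value of
\cite{anto}, and $S_b^{1/2}=14\,{\rm ppm}/\sqrt{\rm Hz}$, the level
implied by the projection of \cite{anza}. The term $4g^2S_c$, which
is the same for all continuous suspensions, is left out. The LISA
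rows are for one proof-mass with $\gamma=1\,{\rm nrad\,s^{-2}}$ and
$\gamma_0=1.1\gamma$.}
\begin{center}
\begin{tabular}{@{}llll}
\br
Scheme & $S_e^{1/2}$ & $S_b^{1/2}$ & Total\\
\mr
LTP, continuous, as flown & 111 & 50 & 2.9\\
LTP, free flight, as flown & 92 & 0 & 2.3\\
LTP, any continuous torque with $U=0$, from \eref{eq:nogo}
 & $\ge32$ & -- & $\ge0.8$\\
LTP, continuous, polarized & 10 & 20 & 0.4\\
LTP, free flight, polarized & 0 & 0 & 0\\
\mr
LISA, flown waveforms & 48 & 0 & 1.2\\
LISA, polarized & 0 & 0 & 0\\
\br
\end{tabular}
\end{center}
\end{table}

The rest of this section estimates the costs and the residual
effects. These are engineering estimates, and the results above do
not depend on them.

For $|\gamma|=1.1\,{\rm nrad\,s^{-2}}$, \eref{eq:N} requires an
amplitude of 0.79 V on the X electrodes. The proof-mass amplitude is
0.59 V, about the same as that of the sensing bias \cite{charge}. We
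adopt $C_Y=0.83$ pF and $C_Z=0.61$ pF as representative values. The
polarizing amplitude is then 5.5 V on the Y electrodes alone, or 3.2
V on Y and Z together. The force carrier \eref{eq:fcarrier} adds 1.5
V on Y and 2.0 V on Z. The usual control takes about 3 V
\cite{charge} out of a range of about 10 V \cite{nano}, so the first
option is marginal and the second fits. A third option is 4.4 V on
the injection electrodes, which needs an audio input on that line.
At the design imbalance of \cite{anza}, the force carrier would need
five times more voltage, and free flight is then the practical
choice.

With parallel plates, each {\bf x} face has the area of about four X
electrodes, and six of these eight units face grounded surfaces. The
negative stiffness per unit mass therefore has magnitude
$6R|\gamma|/d\approx5\times10^{-8}\,{\rm s^{-2}}$. This is three
times that of the flown waveform at equal torque, and about a tenth
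of the total measured in flight \cite{depth}.

Additive voltage noise near the carriers, with PSD $S_v$, gives a
force PSD $S_v\sum_j\langle(KV)_j^2\rangle$. For \eref{eq:pattern}
only the two grounded X electrodes contribute, and the acceleration
PSD is $2cR|\gamma|S_v/m$. This equals the flown value at equal
torque \cite{nano}. With $S_v^{1/2}=2\,\mu{\rm V}/\sqrt{\rm Hz}$,
the torque and force carriers together leave about $0.25\,{\rm
fm\,s^{-2}}/\sqrt{\rm Hz}$.

If the torque carrier is not trimmed, static errors restore a small
sensitivity.
\begin{itemize}
\item Gain mismatches of 0.5\% \cite{nano} give
$\|a\|\lesssim0.4\,{\rm pm\,s^{-2}}$, by \eref{eq:null}.
\item An offset $x_0$ acts through the stiffness and gives
$\|a\|\lesssim12R|\gamma x_0|/d$. This is $1\,{\rm pm\,s^{-2}}$ for
$x_0=10\,\mu{\rm m}$.
\item If the Y electrodes polarize the proof-mass, each pulls on it
with about $26\,mR|\gamma|$. A fraction $\zeta$ of this pull
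directed along {\bf x} gives $\|a\|\approx100\,\zeta R|\gamma|$.
This is $1\,{\rm pm\,s^{-2}}$ for an assumed $\zeta=3\times10^{-4}$.
\end{itemize}
These are a few per cent, or less, of the flown coefficients in
\tref{tab:noise}.

By \sref{sec:limit} such residuals can be removed, and each $a_j$
can be measured by modulating the amplitude of amplifier $j$. With a
single polarizing line it is enough to adjust $V_1$, $V_3$ and the
position $x$. To see this, take the Jacobian of $(KV)_1$, $(KV)_3$
and $(KV)_P$ with respect to these three variables, at the nominal
point. Its upper left block is ${\rm diag}(k,-k)$. The sum of its
rows, weighted by the voltages, is $(0,0,V^T\partial_xK\,V)$, and
the last entry is non-zero because the stiffness is. The implicit
function theorem then gives an exact null for any small enough
asymmetry.

\section{Concluding remarks}

The gain noise that limited the projection of \cite{anza} can be
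reduced to \eref{eq:main}, and no continuous carrier actuation can
do better. The torque term, which dominated the actuation noise in
flight and survived the free-flight mode, results from the choice of
waveforms. It disappears when the proof-mass is polarized. With the
flight parameters, the coupling to independent amplifier noise falls
from 111 to $10\,{\rm pm\,s^{-2}}$ in continuous operation, and from
92 to zero in free flight. For LISA, the static torque about {\bf z}
no longer produces first-order gain noise along the arm.

This improves the noise floor of the instrument and leaves the stray
forces themselves unchanged. Actuation accounted for less than 20\%
of the noise power measured between 0.1 and 1 mHz \cite{free}, and
much of the low-frequency excess is still unexplained \cite{depth}.
Removing the actuation term would give a cleaner measurement of that
excess.

We have checked regularity in the lumped model, and it persists
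under small changes of the capacitances. We have not evaluated
\eref{eq:reg}, $\xi$ or the edge fields of the Z electrodes with a
finite-element model. Nor have we studied the effect of the
polarizing voltage on discharging and on the control of the
transverse coordinates. \Eref{eq:null} can be tested on the ground
with a force-sensitive torsion pendulum, by modulating one amplifier
gain at a time.

\end{document}
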